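\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\one}{\mathbf{1}}

\title{The Power of an Example under Local Constraints:\\
Hidden Set Size Approximation with Short Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random examples are needed in order to approximate the size $w$ of an unknown set $S\subseteq\{0,1\}^d$, when each example may be required to satisfy a $k$-CNF formula chosen by the algorithm. For $k=1$ this is the setting of the classical reduction from counting to sampling, and for $k=d$ it is unrestricted conditional sampling. For every $k\ge4$ we give a $(1+\eps)$-approximation algorithm that uses $(\log w)^{6/(k+1)}\cdot\polylog(d)/\eps^2$ samples and assumes nothing about $S$. Thus clauses of constant width bring the dependence on $d$ below any fixed power, and clauses of logarithmic width make it polylogarithmic. Both the clauses and the examples are essential. For $k=1$ the problem requires $\tilde\Omega(d/\eps^2)$ samples, and an algorithm that is told only whether an example exists requires $2^{\Omega(d/(k\log 2k))}$ queries.
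\end{abstract}

\section{Introduction}

Suppose that we want to know roughly how large a hidden subset $S$ of a known universe $U$ is. Ron and Tsur~\cite{RT} compared two ways of accessing $S$. In both, the algorithm names a set $T$ from a fixed family of allowed subsets of $U$.
\begin{itemize}
\item A \textbf{subset query} (or \textbf{group query}) reveals whether $T$ meets $S$.
\item A \textbf{subset sample} reveals, in addition, a uniformly distributed element of $S\cap T$ when there is one.
\end{itemize}
Let $U=\{0,1\}^d$. If the allowed subsets are the sub-cubes, then $\poly(d)$ samples suffice: one fixes coordinates until a single element remains, and multiplies the estimated fractions that survive~\cite{JVV,RT}. If all subsets are allowed, then $\tilde O(\log d)$ queries suffice~\cite{Sto,RT}, because a random subset shrinks $S$ by a huge factor that is known in advance. Ron and Tsur asked how the advantage of samples over queries depends on the generality of the allowed subsets, and proposed the study of further natural families.

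We address this question for the sets defined by $k$-CNF formulas, which lead from sub-cubes to all subsets as $k$ grows. Our main result is that with samples, the exponential gap between the two ends is crossed already at $k=\log d$. With queries it is not crossed until $k$ is nearly $d$.

\subsection{Precise Problem Definition}

Let $U=\{0,1\}^d$ where $d\ge2$, and let $w=|S|$. A \emph{$k$-CNF subset} is the set of assignments that satisfy a conjunction of clauses, each having at most $k$ literals. The variables are the $d$ coordinates, and there are no auxiliary variables. Equivalently, it is a set defined by constraints that involve at most $k$ coordinates each. The nonempty $1$-CNF subsets are the sub-cubes.

A \emph{set size approximation algorithm} receives $d$ and $\eps\in(0,1]$. For every $S$ it must output, with probability at least $2/3$, a number between $w/(1+\eps)$ and $(1+\eps)w$. All algorithms may be adaptive. As in~\cite{RT}, we count only queries and samples, and their number may be a random variable. Logarithms are natural.

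\subsection{Our Results}

Our main result (Theorem~\ref{thm:samples}, Item~\ref{it:ub}) is that for every $k\ge4$,
\[
(1+\log w)^{6/(k+1)}\cdot\polylog(d)/\eps^2
\]
samples from $k$-CNF subsets suffice. This is sublinear in $d$ for $k\ge6$, and polylogarithmic for $k\ge\log\log w$, in particular for $k\ge\log d$. We know of no earlier sublinear bound for arbitrary sets with constraints of constant or logarithmic width. The algorithm also estimates the total weight (partition function) of an arbitrary weighted set (Corollary~\ref{cor:weighted}).

Two much simpler lower bounds put this result in context. The first says that sub-cubes alone do not permit such a saving: they require $\Omega(d/(\eps^2\log(d/\eps)))$ samples. The second says that short clauses alone do not permit it either: $k$-CNF subset queries require $2^{\Omega(d/(k\log 2k))}$ queries. For $k=\log d$, the gap between samples and queries is therefore doubly exponential. Table~\ref{tab} summarizes the bounds.

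\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Subsets allowed}&\textbf{Subset Queries}&\textbf{Subset Samples}\\
\hline
Sub-cubes ($k=1$)&LB: $2^{\Omega(d)}$&UB: $O(d^2)$~\cite{JVV,DF}\quad LB: $\Omega(d/\log d)$\\
\hline
$k$-CNF, $k\ge4$&LB: $2^{\Omega(d/(k\log k))}$&UB: $d^{6/(k+1)}\,\polylog(d)$\\
\hline
$k$-CNF, $k=\lceil\log d\rceil$&LB: $2^{d^{1-o(1)}}$&UB: $\polylog(d)$\\
\hline
All ($k=d$)&UB: $\tilde O(\log d)$~\cite{Sto,RT}&UB: $\tilde O(\log d)$~\cite{Sto,RT}\\
\hline
\end{tabular}
\caption{\small Upper bounds (UB) and lower bounds (LB) for constant $\eps$ and worst-case $w$. Entries without a citation are proved in this paper.}
\label{tab}
\end{table}

\subsection{Discussion and Techniques}

Sampling from a union $T\cup T'$ acts as a balance. It compares $|S\cap T|$ with $|S\cap T'|$ accurately when the two are of the same order, and says little otherwise. An algorithm that only estimates such moderate ratios needs about $\log w$ of them to get from $w$ down to $1$. To do better we need a \emph{ruler}, that is, a family of allowed subsets whose intersections with $S$ differ by exponentially large factors that are known in advance. Parities of a constant number of coordinates do not give a ruler, since the fraction of $S$ that satisfies them depends on $S$.

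We first use clauses of width two to create many coordinates that are rarely $1$. Let $u(z)$ be the number of these coordinates that are $1$ in $z$. If we forbid random $r$-tuples of them from being all $1$, then $z$ survives with probability $\exp(-\lambda u(z)^r)$, and two typical points survive almost independently. This probability is not constant, so the clauses distort the distribution. However, random $(r+1)$-tuples can be made to cause almost the same distortion at a different price. The functions $u_0(u/u_0)^r/r$ and $u_0(u/u_0)^{r+1}/(r+1)$ have the same slope at $u_0$, while their values there differ by $u_0/(r(r+1))$. This difference is the length of the ruler.

Since $S$ is arbitrary, a ruler may fail. We use it only through an exact identity that holds for every $S$. A failure then shows up as a small acceptance probability, which the algorithm detects, and never as a bias (Section~\ref{sec:rulers}). We show that a working ruler can be found inside any sub-cube in which fixing further random coordinates barely lowers the entropy of the other coordinates (Section~\ref{sec:find}). Along a random descent to a point of $S$ this entropy can drop noticeably only a few times, so a few rulers cover the whole descent (Section~\ref{sec:alg}).

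\subsection{Related Research}

The reduction from counting to sampling by fixing coordinates is due to Jerrum, Valiant and Vazirani~\cite{JVV}. With the variance analysis of Dyer and Frieze~\cite{DF} it uses $O(d^2/\eps^2)$ samples. Ron and Tsur~\cite{RT} gave a bound that is polynomial in $\log w$ and independent of $d$. For Gibbs distributions, simulated annealing uses a number of samples that is nearly linear in the logarithm of the ratio being estimated~\cite{SVV,Kol,HKLYZ}. This is essentially optimal when the algorithm chooses only a temperature and sees only an energy~\cite{Kol}. Chen, Chen, Liu and Zhang~\cite{CCLZ} obtain subquadratic running time for several spin systems. Our concern is the number of samples, for sets that have no structure.

Subset samples are a special case of conditional sampling~\cite{CFGM,CRS}, where support size estimation has been studied for unrestricted subsets (see~\cite{CKM}). Restricted families that have been considered include sub-cubes~\cite{BC}, small circuits~\cite{GTZ}, and induced sub-hypergraphs~\cite{CDGM}. Adar~\cite{Adar} shows that estimating the mass of an element from prefix samples takes $\Theta(d^2/\eps^2)$ samples. On the side of queries, there is a line of work on shortening the parity constraints in hashing-based counting~\cite{ZCSE,AT,MA}.

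We use several known ideas. Comparing two sets by sampling from their union appears in~\cite{CRS}. The identity in Lemma~\ref{lem:link} is a version of Bennett's acceptance ratio method~\cite{Ben}, combined with the passage between random and planted constraints~\cite{AC}. The entropy argument is in the spirit of the pinning lemma~\cite{Mon,RagT}. The splitting step in Section~\ref{sec:alg} is taken from~\cite{RT}, and the branching argument in Theorem~\ref{thm:queries} is standard in local search for $k$-SAT~\cite{Dan}.

\subsection{Further Research}

\begin{enumerate}
\item We do not have a matching lower bound for samples when $k\ge2$. Does every constant $k$ require $d^{\Omega(1)}$ samples? What is the smallest width for which $\polylog(d)$ samples suffice?
\item The smallest width that allows $d^{1-\Omega(1)}$ samples is between $2$ and $6$. What is it?
\item Our formulas may have $d^{\Theta(k)}$ clauses, and the polylogarithmic factor in our bound is large. Can $\polylog(d)$ samples be achieved with formulas of logarithmic width and polynomial size?
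\end{enumerate}

\section{$k$-CNF Subset Queries and Subset Samples}

In this section we state the theorems and prove the two lower bounds.

\subsection{$k$-CNF Subset Queries}

\begin{thm}\label{thm:queries}
Let $1\le k\le d/6$. For every set size approximation algorithm that performs only $k$-CNF subset queries, there is a set on which it performs $2^{\Omega(d/(k\log 2k))}$ queries with probability at least $1/6$. This holds even for $\eps=1$.
\end{thm}

\begin{proof}
Let $s=\lfloor d/(2k)\rfloor$. Let $S_1$ consist of all vectors with at most $t$ ones, where $t\ge0$ is the largest integer for which $|S_1|\le2^s/5$. Then $(ed/(t+1))^{t+1}>2^s/5$, which implies that $t+1=\Omega(s/\log 2k)$. Select a uniform set $I$ of $s$ coordinates, and obtain $S_2$ by adding to $S_1$ all vectors supported in $I$. Since $|S_2|\ge5|S_1|$, no output is correct for both sets.

A query $T$ can distinguish the sets only if it is disjoint from $S_1$. In that case the indicator vector of any set $R$ of at most $t$ coordinates violates some clause of $T$. Every $z\in T$ whose support contains $R$ must then have a $1$ in one of the at most $k$ unnegated variables of that clause, and these lie outside $R$. Starting from $R=\emptyset$ and branching $t+1$ times, we get at most $k^{t+1}$ sets of size $t+1$ such that the support of every $z\in T$ contains one of them. Hence $T$ meets $S_2$ with probability at most $(ks/d)^{t+1}\le2^{-t-1}$.

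Suppose that on $S_1$ the algorithm performs at most $q$ queries with probability at least $5/6$. Then on $S_2$ it errs with probability at least $1/2-q2^{-t-1}$, and so $q\ge2^{t+1}/6$.
\end{proof}

\subsection{$k$-CNF Subset Samples}

\begin{thm}\label{thm:samples}
The following bounds hold for set size approximation with $k$-CNF subset samples.
\begin{enumerate}
\item\label{it:lb} Let $k=1$, let $d$ be sufficiently large, and let $\eps\ge2^{-d/20}$. For every algorithm there is a set on which it uses $\Omega(d/(\eps^2\log(d/\eps)))$ samples with probability at least $1/10$.
\item\label{it:ub} For every $k\ge4$ there is an algorithm that, for every $S\ne\emptyset$, with probability at least $0.99$ uses at most
\[
(1+\log w)^{6/(k+1)}\cdot\polylog(d)/\eps^2
\]
samples. The polylogarithmic factor does not depend on $k$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Item~\ref{it:lb}]
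Form $M=\lfloor d/s\rfloor\ge6$ blocks of $s=\lceil\log_2(10^5d/\eps^2)\rceil$ coordinates each, and fix the remaining coordinates to $0$. Let $S=S_1\times\dots\times S_M$, where every string in $\{0,1\}^s$ is put in each $S_j$ independently with probability $p$. We compare $p=1/4$ with $p=(1+\eta)/4$, where $\eta=6\eps/M$.

In both cases the relative variance of $|S|$ is at most $(1+4/2^s)^M-1\le8M/2^s$. So with probability at least $0.99$, the size $|S|$ is within a factor of $1\pm\eps/10$ of its mean. The two means differ by a factor of at least $1+6\eps$. Therefore, an algorithm that on every set uses at most $q$ samples with probability $9/10$ distinguishes between the cases with constant advantage, even when it is stopped after $q$ samples.

A sub-cube is a product of sub-cubes of the blocks. To simulate a sample, scan each factor in a uniformly random order until an element of $S_j$ is found. A string that was not examined before belongs to $S_j$ with probability at least $1/4$. Hence $q$ samples examine at most $4Mq$ new strings in expectation. Each of them contributes $O(\eta^2)$ to the KL divergence between the two cases, for a total of $O(q\eps^2/M)$. By Pinsker's inequality, $q=\Omega(M/\eps^2)$.
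\end{proof}

The rest of the paper proves Item~\ref{it:ub}. One sample determines whether $S$ is empty, so we assume that it is not. We write $w(T)=|S\cap T|$ and set
\[
r=\min\{k-2,\ \lceil\log d\rceil+1\}\ge2,\qquad L=\lceil c_0\log d\rceil,
\]
where $c_0$ is a sufficiently large absolute constant. Thus $L$ and $L/r$ exceed any fixed constant, and $e^{L/10}$ exceeds any fixed polynomial in $d$ and $L$. \emph{With high probability} means with probability at least $1-e^{-L/2}$. We rely on fewer than $e^{L/10}$ such events, so they all hold except with a negligible probability.

\section{Links and Rulers}\label{sec:rulers}

\subsection{Links}

\begin{defn}
Let $T,T'$ be sub-cubes that meet $S$. A \emph{link} from $T$ to $T'$ consists of a known number $\alpha>0$ and two random variables $X,X'\in[0,1]$, each of which can be generated using at most two samples, such that
\[
\alpha\cdot w(T)\cdot\Exp[X]=w(T')\cdot\Exp[X'].
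\]
Its \emph{strength} is $\min\{\Exp[X],\Exp[X']\}$.
\end{defn}

To \emph{test} a link we estimate both expectations from $O(L^4)$ draws. With high probability the test accepts a link whose strength is at least $L^{-3}$, and rejects a link whose strength is below $L^{-3}/2$.

The \emph{direct link} takes a sample $z$ from the $2$-CNF subset $T\cup T'$ and sets $X=\one[z\in T']$, $X'=\one[z\in T]$ and $\alpha=1$. Its strength is at least $1/9$ when $w(T)$ and $w(T')$ are within a factor of $8$.

\begin{lem}\label{lem:chain}
Suppose we have a chain of $R$ links of strength at least $L^{-3}/2$ that leads from $U$ to a single point of $S$. Then $O(R^2L^3/\eps^2)$ samples give a $(1+\eps)$-approximation of $w$ with probability at least $0.9$.
\end{lem}

\begin{proof}
We have $w=\prod_j\Exp[X'_j]/(\alpha_j\Exp[X_j])$. Estimate each expectation by the mean of $q$ fresh draws. The estimate is unbiased and has relative variance at most $2L^3/q$. A product of $R$ such independent estimates has relative variance at most $(1+2L^3/q)^R-1$. Take $q=\Theta(RL^3/\eps^2)$, and apply Chebyshev's inequality to the numerator and to the denominator.
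\end{proof}

\subsection{Rulers}

\begin{defn}
A \emph{ruler} consists of a $2$-CNF subset $A$, a list $\Lambda$ of coordinates (with repetitions allowed), and integers $g\ge L^4$ and $u_0\in[g/8,2g]$. We denote by $u(z)$ the number of entries of $\Lambda$ at which $z$ is $1$, and by $\ov(z,z')$ the number of entries at which both $z$ and $z'$ are $1$.
\end{defn}

Let $\Delta=\lfloor\frac14\sqrt{g/r}\rfloor$, and call $z$ \emph{central} if $|u(z)-u_0|\le\Delta$. For $\theta\in[0,1]$ and $u\ge0$ define
\[
f_\theta(u)=u_0\left[\frac{\theta}{r}\Big(\frac u{u_0}\Big)^r+\frac{1-\theta}{r+1}\Big(\frac u{u_0}\Big)^{r+1}\right],
\qquad f^*(u)=\max_\theta f_\theta(u).
\]
Every $f_\theta$ is convex and has derivative $1$ at $u_0$. Write
\[
f_\theta(u)=u+a_\theta+D_\theta(u),\qquad\text{where } a_\theta=f_\theta(u_0)-u_0\in[-2g,0].
\]
The number $a_\theta$ is an increasing linear function of $\theta$. The \emph{length} of the ruler is
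\begin{equation}\label{eq:length}
a_1-a_0=\frac{u_0}{r(r+1)}\in\big[g/L^2,\ g\big].
\end{equation}
We use the following estimates:
\begin{align}
D_\theta(u)&\ge(u-u_0)^2/(4g)\ \text{ for all }u\ge0,&
D_\theta(u)&\le1\ \text{ for }|u-u_0|\le\Delta,\label{eq:D}\\
f^*(u)&\le g\,(8u/g)^r\ \text{ for }u\le u_0,&
f^*(u)&\le2u\ \text{ for }u\le u_0+\Delta.\label{eq:f}
\end{align}
To verify them, let $v=u/u_0$. Since $(v^s-1)/s$ is nondecreasing in $s$ and $r\ge2$, we have $D_\theta(u)\ge u_0(v-1)^2/2$. For $v\le1$ we have $f_\theta(u)\le u_0v^r/2$. This gives the two bounds on the left. For $u\le u_0+\Delta$ we have $\max\{1,v\}^r\le e^{8r\Delta/g}\le e$. Hence $f_\theta''(u)\le8er/g$ and $f_\theta(u)\le eu/2$, which gives the two bounds on the right.

\paragraph{The random subsets of a ruler.}
Write $f_\theta(u)=\lambda_ru^r+\lambda_{r+1}u^{r+1}$. For $s\in\{r,r+1\}$ and each of the $|\Lambda|^s$ ordered $s$-tuples of entries of $\Lambda$, independently with probability $1-e^{-\lambda_s}$, add to $A$ the clause stating that these coordinates are not all $1$. Let $W_\theta$ be the resulting $(r+1)$-CNF subset. For $z\in A$, let $W^z_\theta$ be distributed as $W_\theta$ conditioned on containing $z$. It is generated by omitting the clauses that $z$ violates. For $z,z'\in A$,
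\begin{equation}\label{eq:survive}
\Pr[z\in W_\theta]=e^{-f_\theta(u(z))},\qquad
\Pr[z'\in W^z_\theta]=e^{-f_\theta(u(z'))+f_\theta(\ov(z,z'))}.
\end{equation}
By distributivity, the union of an $(r+1)$-CNF subset with a sub-cube is an $(r+2)$-CNF subset. Since $r+2\le k$, we may sample from such unions.

\paragraph{Sound rulers.}
Let $Z=\sum e^{-u(z)}$, where the sum is over the central $z\in A\cap S$. If $Z>0$, let $\pi$ be the distribution that gives each such $z$ probability $e^{-u(z)}/Z$. We think of $Z_\theta=e^{-a_\theta}Z$ as the nominal value of $w(W_\theta)$. The algorithm does not know $Z$, but it knows every ratio $Z_\theta/Z_{\theta'}$. Define
\[
F(z)=\frac1Z\sum_{z'\in A\cap S}\exp\Big(-u(z')-\frac{(u(z')-u_0)^2}{4g}+f^*(\ov(z,z'))\Big).
\]
By \eqref{eq:D} and \eqref{eq:survive}, for all $z\in A$ and all $\theta$,
\begin{equation}\label{eq:mean}
\Exp[w(W_\theta)]\le\Exp[w(W^z_\theta)]\le F(z)\,Z_\theta.
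\end{equation}
The ruler is \emph{sound} if $Z>0$ and $\Pr_{z\sim\pi}[F(z)\le L]\ge1/2$.

For a sub-cube $T$ that meets $S$, let $\psi_{T,\theta}(z)=\Exp[w(T)/w(W^z_\theta\cup T)]$. By \eqref{eq:mean} and Jensen's inequality,
\begin{equation}\label{eq:psi}
\psi_{T,\theta}(z)\ge\frac1{1+F(z)Z_\theta/w(T)}.
\end{equation}
Suppose we draw $W_\theta$ and then take a sample from $W_\theta\cup T$. For each $z\in A\cap S$, conditioning on $z\in W_\theta$ gives
\begin{equation}\label{eq:hit}
\Pr[z\in W_\theta\text{ and the sample is }z]=e^{-f_\theta(u(z))}\cdot\psi_{T,\theta}(z)/w(T).
\end{equation}

\begin{lem}\label{lem:link}
Let $T,T'$ be sub-cubes that meet $S$. Every ruler and every $\theta,\theta'\in[0,1]$ give a link from $T$ to $T'$. If the ruler is sound, and both $Z_\theta/w(T)$ and $Z_{\theta'}/w(T')$ lie in $[1/e,e]$, then the strength of this link is at least $L^{-3}$.
\end{lem}

\begin{proof}
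To generate $X$, draw $W_\theta$ and take a sample $z$ from $W_\theta\cup T$. If $z\notin W_\theta$ or $z$ is not central, set $X=0$. Otherwise draw a fresh $W^z_{\theta'}$, take a sample $z'$ from $W^z_{\theta'}\cup T'$, and set
\[
X=e^{D_\theta(u(z))-1}\cdot\one[z'\in T'].
\]
By \eqref{eq:D}, $X\le1$. Define $X'$ by exchanging the roles of $(T,\theta)$ and $(T',\theta')$. If $Z=0$, then $X=X'=0$. Otherwise \eqref{eq:hit} gives
\[
\Exp[X]=\frac{Z_\theta}{e\,w(T)}\cdot\gamma,\qquad
\Exp[X']=\frac{Z_{\theta'}}{e\,w(T')}\cdot\gamma,\qquad
\text{where }\gamma=\Exp_{z\sim\pi}\big[\psi_{T,\theta}(z)\,\psi_{T',\theta'}(z)\big].
\]
In both cases we have a link with $\alpha=e^{a_\theta-a_{\theta'}}$. Under the additional assumptions, \eqref{eq:psi} gives $\gamma\ge\frac12(1+eL)^{-2}$, and the bound on the strength follows.
\end{proof}

To find suitable values of $\theta$ we use a rough comparison. Let $\sigma=3\log L$.

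\begin{lem}\label{lem:compare}
Given a sound ruler, a value $\theta$, and a sub-cube $T$ that meets $S$, we can use $\poly(L)$ samples to answer, with high probability, ``large'' if $Z_\theta\ge w(T)$ and ``small'' if $Z_\theta\le e^{-\sigma}w(T)$.
\end{lem}

\begin{proof}
Consider the probability that a sample from $W_\theta\cup T$ belongs to $W_\theta$, where $W_\theta$ is freshly drawn. By \eqref{eq:mean} it is at most $LZ_\theta/w(T)$, which in the second case is at most $L^{-2}$. In the first case, summing \eqref{eq:hit} over the central $z$ and using \eqref{eq:D} and \eqref{eq:psi} shows that it is at least $1/(2e(1+L))$. By a Chernoff bound, $O(L^2)$ trials distinguish between the cases.
\end{proof}

\section{Finding a Sound Ruler}\label{sec:find}

Fix a sub-cube $C$ that meets $S$. The \emph{level} of a sub-cube $T\subseteq C$ is $\log(w(C)/w(T))$.

Let $x$ be uniform in $C\cap S$, and let $i_1,i_2,\dots$ be independent uniform coordinates. The $j$-th \emph{observation} is the pair $(i_j,x_{i_j})$. Let
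\[
\phi_C(m)=H\big(x_{i_{m+1}}\mid i_1,\dots,i_{m+1},\ x_{i_1},\dots,x_{i_m}\big),
\]
where $H$ denotes Shannon entropy. The observations are exchangeable, so $\phi_C$ is nonincreasing. Let $P$ be the distribution of the first $m$ observations. Let $Q$ be the distribution of $m$ \emph{independent} observations, each taken from its own copy of $x$. When $\phi_C$ is almost constant, estimates can be transferred from $Q$ to $P$.

\begin{lem}\label{lem:transfer}
Let $\xi=\log(P/Q)$, evaluated at the $m$ observations. For $K>1$, the event $G=\{\xi\le K\}$ fails under $P$ with probability at most $m(\phi_C(0)-\phi_C(m))/(K-1)$. Moreover, $\Exp_P[\one_G\Psi]\le e^K\Exp_Q[\Psi]$ for every nonnegative function $\Psi$ of the observations and of independent coin tosses.
\end{lem}

\begin{proof}
By the chain rule, $\Exp_P[\xi]=\sum_{j<m}(\phi_C(0)-\phi_C(j))\le m(\phi_C(0)-\phi_C(m))$. Since $\Exp_P[e^{-\xi}]\le1$ and $\xi-1+e^{-\xi}\ge0$,
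\[
\Exp_P[\xi]\ge\Exp_P[\xi-1+e^{-\xi}]\ge(K-1)\Pr\nolimits_P[\xi>K].
\]
The second statement follows from the definition of $G$.
\end{proof}

The next lemma is the heart of the proof. The number $b$ appears only in the analysis.

\begin{lem}\label{lem:main}
There is a procedure that receives sub-cubes $C\supseteq T\supseteq T'$ that meet $S$, uses $\poly(L)$ samples, and either fails or returns a link from $T$ to $T'$ that passed the test. Let $h\le h'$ be the levels of $T$ and $T'$, let $b\ge1000$, and let $\delta=1/(b^2L^3)$. The procedure returns a link with high probability whenever
\begin{enumerate}
\item $bL^6\le h\le b\,(b/144)^r$ and $h'-h\le h/(bL^4)$; and
\item some integer $\bar m\le e^{L/10}$ satisfies $\bar m\,\phi_C(0)\ge21Lh$ and $\phi_C(\bar m)\ge(1-\delta)\phi_C(0)$.
\end{enumerate}
\end{lem}

We prove the lemma in the next three subsections.

\subsection{The Construction}

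Let $p_i=\Pr[x_i=1]$. The procedure first takes $O(L)$ samples from $C$, and renames the two values of each coordinate so that the majority value is $0$. With high probability $p_i\le2/3$ for all $i$, and we assume this from now on. Let $\bar p$ be the average of the $p_i$.

The procedure performs $L$ independent \emph{trials} for each triple $(\beta,g,m)$ of powers of two that are at most $e^{L/10}$ and have $g\ge L^4$. It returns any link that is accepted in some trial. It suffices to show that a trial succeeds with probability at least $1/2$ for the triple that satisfies
\begin{equation}\label{eq:param}
b\le\beta\bar p<2b,\qquad \frac h{1200\,bL}<g\le\frac h{600\,bL},\qquad 10h\le m\bar p<20h.
\end{equation}

We check that this triple is tried. By Condition~1, $L^4\le g\le(b/144)^r$. By concavity of the entropy, $\phi_C(0)\le\bar p\log(e/\bar p)\le2\sqrt{\bar p}$. Condition~2 gives $\phi_C(0)\ge e^{-L/10}$, so $\log(e/\bar p)\le L$ and
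\begin{equation}\label{eq:phi}
\phi_C(0)\le L\bar p.
\end{equation}
Hence $(g\beta+m)\phi_C(0)\le21Lh$, and so $g\beta+m\le\bar m\le e^{L/10}$.

Let $K=1+g/b$. Since $21Lh\delta\le g/(100b)$, Lemma~\ref{lem:transfer} with this $K$ applies to any fixed collection of at most $g\beta+m$ observations, and its event $G$ has probability at least $0.99$.

\paragraph{A trial.}
Take a fresh sample $x$ from $C$, and draw $g\beta+m$ observations of it. We refer to the indices $1,\dots,g\beta+m$ as \emph{positions}. The value of a point $z$ at position $j$ is $z_{i_j}$.
\begin{enumerate}
\item Divide the first $g\beta$ positions into $g$ blocks of size $\beta$. Independently for each block, let $V$ be the set of its positions at which $x$ is $1$, and do the following.
\begin{itemize}
\item With probability $1/(2(|V|+1))$, announce the \emph{star} with core $V$.
\item For each $j\in V$, with probability $1/(2e|V|)$, announce the star with core $V\setminus\{j\}$. We then say that $j$ is \emph{hidden}.
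\item With the remaining probability, announce that the block is \emph{fixed}, and announce $V$.
\end{itemize}
Let $A_0$ be the set of $z\in C$ that agree with $x$ on the fixed blocks and that, in each star block, are $1$ on the core and $1$ in at most one other position. This is a $2$-CNF subset. Let $\Lambda$ list the coordinates of all non-core positions in star blocks. Then $u(z)\le g$ on $A_0$, and $u(x)$ is the number of hidden positions.
\item Select $u_0$ uniformly among the integers in $[u(x)-\Delta,u(x)+\Delta]$.
\item For $1\le t\le m$, let $A_t$ be the set of $z\in A_0$ that agree with $x$ on the first $t$ of the last $m$ positions.
\end{enumerate}
If $u_0<g/8$, then the trial fails. Otherwise $(A_t,\Lambda,g,u_0)$ is a ruler for each $0\le t\le m$. We write $Z(t)$, $\pi_t$ and $F_t$ for the corresponding $Z$, $\pi$ and $F$. The first two are defined for every value of $u_0$, and $Z(t)>0$ since $x$ is central. Step~3 will let us slide the ruler to the level of $T$.

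Let $Y^\circ_t$ consist of the coordinates of the first $g\beta$ positions, the announcements of Step~1, and the first $t$ of the last $m$ observations. Let $Y_t=(Y^\circ_t,u_0)$.

Consider a star with core $c$. If $x$ has no other $1$ in the block, the star is announced with probability $1/(2(|c|+1))$. If $x$ has one other $1$, this probability is smaller by exactly a factor of $e$. So the likelihood of $Y_t$ given $x=z$ is proportional to $e^{-u(z)}$ for central $z\in A_t$, and is zero for all other $z$. By Bayes' rule,
\begin{equation}\label{eq:post}
\text{the distribution of $x$ conditioned on $Y_t$ is $\pi_t$.}
\end{equation}

\subsection{Soundness}

\begin{clm}\label{clm:sound}
With probability at least $0.92$, we have $u_0\ge g/8$ and all $m+1$ rulers are sound.
\end{clm}

\begin{proof}
Let $\mathcal B$ be the event that $u_0<g/8$ or that $F_t(x)>L$ for some $t$. We show below that $\Pr[\mathcal B]\le0.04$. The maximal inequality for the martingale $\Pr[\mathcal B\mid Y_t]$ then implies that with probability at least $0.92$, we have $\Pr[\mathcal B\mid Y_t]\le1/2$ for all $t$. By \eqref{eq:post} this proves the claim.

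Let $G$ be the event of Lemma~\ref{lem:transfer} for all $g\beta+m$ observations. The announcements depend only on the observations and on coin tosses, so they and the hidden positions are defined under $Q$ as well.

\paragraph{The number of hidden positions.}
Under $Q$ the blocks are independent, and each has a hidden position with probability at least $(1-e^{-b})/(2e)>0.18$. By Hoeffding's inequality and Lemma~\ref{lem:transfer}, the probability that $G$ holds and $u(x)<0.15g$ is at most $e^{K-0.0018g}\le0.001$. If $u(x)\ge0.15g$, then $u_0\ge g/8$.

\paragraph{Points that are not central.}
Let
\[
Z^\circ(t)=\sum_{z\in A_t\cap S}e^{-u(z)},\qquad
Z^*(t)=\sum_{z\in A_t\cap S}e^{-u(z)-(u(z)-u_0)^2/(4g)}.
\]
Conditioned on $Y^\circ_0$, each value of $u_0$ has probability $Z(0)/((2\Delta+1)Z^\circ(0))$, where $Z(0)$ is computed with that value. Summing over the possible values gives
\[
\Exp\Big[\frac{Z^\circ(0)}{Z(0)}\Big]\le\frac{g+2\Delta+1}{2\Delta+1}\le g+1,\qquad
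\Exp\Big[\frac{Z^*(0)}{Z(0)}\Big]\le\frac{\sum_{j\in\mathbb Z}e^{-j^2/(4g)}}{2\Delta+1}\le20\sqrt r.
\]
Conditioned on $Y_t$, the coordinate of the next position splits each of $Z(t)$, $Z^\circ(t)$ and $Z^*(t)$ into two parts. By \eqref{eq:post}, a side is selected with probability proportional to its part of $Z(t)$. Hence $Z^\circ(t)/Z(t)$ and $Z^*(t)/Z(t)$ are nonnegative supermartingales. So with probability at least $0.98$, for all $t$,
\begin{equation}\label{eq:ratios}
Z^\circ(t)/Z(t)\le100(g+1),\qquad Z^*(t)/Z(t)\le2000\sqrt r.
\end{equation}

\paragraph{Overlaps.}
The overlap $\ov(x,z)$ is the number of hidden positions at which $z$ is $1$. Let
\[
\Psi_t=\frac1{Z^\circ(t)}\sum_{z\in A_t\cap S}e^{-u(z)}\,e^{3\ov(x,z)}.
\]
Under $Q$ the set $A_t\cap S$ may be empty, and then we put $\Psi_t=0$.

We bound $\Exp_Q[\Psi_t]$. For a block $B$, let $\mu_B$ be the maximum over $j\in B$ of the probability under $Q$ that $j$ is hidden, conditioned on the coordinates and the announcement of $B$. Conditioned on $Y^\circ_t$, the set $A_t$ and the function $u$ are determined, and the blocks remain independent. Each $z\in A_t$ has at most one non-core $1$ in each star block. Therefore
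\[
\Exp_Q[\Psi_t\mid Y^\circ_t]\le\prod_B(1+e^3\mu_B).
\]
Fix the coordinates of $B$, and let $q(c)$ be the probability under $Q$ that $V=c$. Since all $p_i\le2/3$, we have $q(c\cup\{j\})\le2q(c)$. Averaging over the announcement, the expected value of $\mu_B$ is
\[
\sum_{c\subsetneq B}\ \max_{j\in B\setminus c}\frac{q(c\cup\{j\})}{2e(|c|+1)}\le\frac1e\sum_{c\subseteq B}\frac{q(c)}{|c|+1}.
\]
When we also average over the coordinates, $|V|$ is binomial with parameters $\beta$ and $\bar p$. Thus $\Exp_Q[1/(|V|+1)]\le1/(\beta\bar p)$, and $\Exp_Q[\mu_B]\le1/(eb)$. The variables $\mu_B$ are independent under $Q$, so
\[
\Exp_Q[\Psi_t]\le(1+e^2/b)^g\le e^{8g/b}.
\]
By Lemma~\ref{lem:transfer} and Markov's inequality, except with probability $(m+1)e^{-L}\le0.001$, if $G$ holds then
\begin{equation}\label{eq:Psi}
\Psi_t\le e^{1+9g/b+L}\quad\text{for all }t.
\end{equation}

\paragraph{Putting the bounds together.}
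With probability at least $0.96$ we have $u_0\ge g/8$, \eqref{eq:ratios} and \eqref{eq:Psi}. Assume this is the case. Split the sum that defines $F_t(x)$ according to whether the overlap exceeds $\tau=9g/b+3L$.

We have $8\tau/g\le\max\{144/b,\,48L/g\}\le1$. Since $L^4\le g\le(b/144)^r$ and $r\ge2$, it follows from \eqref{eq:f} that $f^*(\tau)\le1$. So the terms with overlap at most $\tau$ contribute at most $eZ^*(t)/Z(t)\le2000e\sqrt r$.

For the other terms, $\tau<\ov(x,z)\le u(x)\le u_0+\Delta$, and \eqref{eq:f} gives $f^*(\ov(x,z))\le3\ov(x,z)-\tau$. They contribute at most
\[
\frac{Z^\circ(t)}{Z(t)}\,e^{-\tau}\,\Psi_t\le100(g+1)e^{1-2L}\le1.
\]
Hence $F_t(x)\le2000e\sqrt r+1\le L$ for all $t$, and $\mathcal B$ does not occur.
\end{proof}

\subsection{Placing the Ruler}

Let $h_t=\log(w(C)/Z(t))$. This sequence is nonnegative and nondecreasing.

\begin{clm}\label{clm:levels}
With probability at least $0.97$, we have $h_0\le h/2$, $h_m\ge2h-K$, and $h_{t+1}-h_t\le L$ for all $t<m$.
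\end{clm}

\begin{proof}
Conditioned on the coordinates of the positions, the probability of the realized $Y_0$ equals $Z(0)/w(C)$ times factors that are at most $1$. Hence $\Exp[h_0]$ is at most the conditional entropy of $Y_0$. Now $Y_0$ is determined by the first $g\beta$ observed values, by one of at most $\beta+2$ choices in each block, and by $u_0-u(x)$. By \eqref{eq:param} and \eqref{eq:phi},
\[
\Exp[h_0]\le g\beta\,\phi_C(0)+g\log(\beta+2)+\log(2\Delta+1)\le3gbL\le h/200.
\]
So $h_0\le h/2$ with probability at least $0.99$.

Next apply Lemma~\ref{lem:transfer} to the last $m$ observations, and let $G'$ be its event. Under $Q$, the number of ones among them is binomial with mean at least $10h$. It is less than $5h$ with probability at most $e^{-h}$. So with probability at least $0.99-e^{K-h}$, the event $G'$ holds and there are at least $5h$ ones. In that case the fraction of $C\cap S$ that agrees with these observations is at most $e^K(2/3)^{5h}\le e^{K-2h}$. This fraction is an upper bound on $Z(m)/w(C)$.

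Finally, by \eqref{eq:post}, $e^{h_t-h_{t+1}}$ is the conditional probability of the next observed value. It is smaller than $e^{-L}$ with probability at most $2e^{-L}$. A union bound over $t$ completes the proof.
\end{proof}

\paragraph{Completing the trial and the proof of Lemma~\ref{lem:main}.}
Assume that the events in both claims hold. For the $t$-th ruler, $\log(w(C)/Z_\theta)=h_t+a_\theta$. Thus Lemma~\ref{lem:compare}, applied with $T$, answers ``large'' if $h_t+a_\theta\le h$ and ``small'' if $h_t+a_\theta\ge h+\sigma$.

Fix $\theta=1/4$. Since $-2g\le a_\theta\le0$, Claim~\ref{clm:levels} shows that the answer is ``large'' at $t=0$ and ``small'' at $t=m$. A binary search finds $t$ such that the answer is ``large'' at $t$ and ``small'' at $t+1$. For this $t$,
\[
|h_t+a_{1/4}-h|\le L.
\]
By \eqref{eq:length}, the length of the ruler is at least $g/L^2\ge L^2$. The difference $h'-h\le1200g/L^3$ is at most half of the length. Therefore
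\[
h_t+a_0\le h\le h'\le h_t+a_1-\sigma.
\]

Now keep $t$ fixed. A binary search over the multiples of $1/g$ in $[0,1]$ finds $\theta$ with $|h_t+a_\theta-h|\le\sigma$. Consider the $O(\sigma)$ parameters in $[0,1]$ that are obtained by shifting $a_\theta$ by an integer of absolute value at most $\sigma$. One of them satisfies $Z_\theta/w(T)\in[1/e,e]$. In the same way we obtain $O(\sigma)$ candidates for $\theta'$ and $T'$. We test the link of Lemma~\ref{lem:link} for every pair of candidates. At least one of these links has strength at least $L^{-3}$, and it is accepted with high probability.

The trial therefore succeeds with probability more than $1/2$. It uses $\poly(L)$ samples for every triple, whether or not the conditions of the lemma hold. This proves Lemma~\ref{lem:main}.\qed

\section{The Set Size Approximation Algorithm}\label{sec:alg}

\subsection{The Algorithm}

Take a sample $x$ from $U$ and select independent uniform coordinates $i_1,i_2,\dots$. Let $C_s$ be the sub-cube of points that agree with $x$ on $i_1,\dots,i_s$, so that $C_0=U$. Let $N$ be the power of two in $[dL,2dL)$. With high probability $C_N=\{x\}$.

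A \emph{dyadic interval} is an interval obtained from $[0,N]$ by repeated halving, whose length is at least $1$. The algorithm handles a dyadic interval $I=[s,s']$ as follows, starting with $[0,N]$.
\begin{enumerate}
\item Test the direct link from $C_s$ to $C_{s'}$. In addition, for each dyadic interval $[a,a']\supseteq I$, run the procedure of Lemma~\ref{lem:main} on $C_a\supseteq C_s\supseteq C_{s'}$. If some link is accepted, use it for $I$.
\item Otherwise, if $s'>s+1$, \emph{split} $I$ and handle its two halves.
\item Otherwise $s'=s+1$. Let $T=C_s$. As long as the direct link from $T$ to $C_{s+1}$ is rejected, find a sub-cube $T''\subseteq T$ with $w(T'')/w(T)\in[1/4,7/8]$, use the direct link from $T$ to $T''$, and replace $T$ by $T''$. Finally, use the direct link from $T$ to $C_{s+1}$.
\end{enumerate}
This gives a chain of links from $U$ to $\{x\}$, and the algorithm outputs the estimate of Lemma~\ref{lem:chain}.

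The sub-cube $T''$ is found as in~\cite{RT}. Take $O(L)$ samples from $T$. Fix the free coordinates of $T$ in order, each to its majority value among the surviving samples. Stop as soon as at most $3/4$ of the samples survive. At that point at least $3/8$ of them survive. The sub-cubes in question are lexicographic intervals in $T$. By the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability all their empirical fractions are accurate to within $1/8$. In particular, if $w(T)\ge2$ then the process does stop, and $T''$ is as required.

Throughout Step~3 we have $w(T)\ge w(C_{s+1})$, because $T$ is replaced only when $w(T)>8w(C_{s+1})$. With high probability $w(C_{s+1})\ge e^{-L}w(C_s)$ for all $s<N$. Hence each execution of Step~3 contributes $O(L)$ links.

All links in the chain have strength at least $L^{-3}/2$, so the output is correct with probability at least $2/3$. It remains to bound the number of intervals that are split.

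\subsection{The Number of Samples}

Let $b=1000(1+\log w)^{1/(r+3)}$ and $\delta=1/(b^2L^3)$. For an interval $I=[s,s']$ let $\mathcal H(I)=\log(w(C_s)/w(C_{s'}))$. Let $\mathcal F_s$ denote the first $s$ observations of $x$, and let $\Phi_s=\phi_{C_s}(0)$. Conditioned on $\mathcal F_s$, the point $x$ is uniform in $C_s\cap S$. Therefore $\Exp[\Phi_{s+m}\mid\mathcal F_s]=\phi_{C_s}(m)\le\Phi_s$.

Fix a length $\ell$ of dyadic intervals, and let $M_s=\ell\Phi_s+L^2$. For a dyadic interval $J=[a,a+\ell]$ define
\[
\rho_J=1-\Exp[M_{a+L^2\ell}\mid\mathcal F_a]/M_a\ \ge0.
\]
We say that $J$ is \emph{regular} if
\[
\rho_J\le\delta/2,\qquad \mathcal H(J)\le5M_a,\qquad\text{and}\qquad \mathcal H(J)\le b\,(b/144)^r.
\]

\begin{lem}\label{lem:irregular}
The expected number of dyadic intervals that are not regular is $O(b^2L^7)$.
\end{lem}

\begin{proof}
There are at most $L$ lengths, so it suffices to prove a bound of $O(b^2L^6)$ for a fixed length $\ell$. We consider the three requirements in turn.

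Since $\log y\le y-1$, we have $\Exp[\rho_J]\le\Exp[\log M_a-\log M_{a+L^2\ell}]$. Divide the intervals into $L^2$ classes according to $a$ modulo $L^2\ell$. In each class the sum of these bounds telescopes to at most $\log(1+\ell)\le L$. Hence
\begin{equation}\label{eq:rho}
\sum_J\Exp[\rho_J]\le L^3.
\end{equation}
So in expectation at most $2L^3/\delta=2b^2L^6$ intervals violate the first requirement.

For the second requirement, condition on $\mathcal F_a$. Apply Lemma~\ref{lem:transfer} to the sub-cube $C_a$ and the $\ell$ observations of $J$, with $K=M_a/L\ge L$. We have $\ell(\phi_{C_a}(0)-\phi_{C_a}(\ell))\le\rho_JM_a$, so $G$ fails with probability at most $2L\rho_J$.

Define the \emph{cost} of an observation $(i,v)$ as $-\log\Pr[x_i=v\mid\mathcal F_a]$. Under both $P$ and $Q$, each cost has mean $\Phi_a$ and exceeds $L$ with probability at most $2e^{-L}$. The total cost equals $\mathcal H(J)+\xi$, and $\Pr_P[\xi<-L]\le e^{-L}$. Let $\Gamma$ be the sum of the costs after each is truncated at $L$. Since $e^y\le1+2y$ on $[0,1]$,
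\[
\Exp_Q[e^{\Gamma/L}]\le e^{2\ell\Phi_a/L}\le e^{2K}.
\]
Thus $\Pr_Q[\Gamma\ge4M_a]\le e^{-2K}$, and the probability under $P$ that $G$ holds and $\Gamma\ge4M_a$ is at most $e^{-K}\le e^{-L}$. If none of these bad events occurs, then $\mathcal H(J)\le4M_a+L\le5M_a$. Altogether,
\[
\Pr[\mathcal H(J)>5M_a\mid\mathcal F_a]\le2L\rho_J+(2\ell+2)e^{-L}.
\]
By \eqref{eq:rho}, in expectation $O(L^4)$ intervals violate the second requirement.

Finally, $\sum_J\mathcal H(J)\le\log w\le(b/144)^{r+3}$. So at most $b^2$ intervals violate the third requirement.
\end{proof}

\begin{lem}\label{lem:regular}
If all the high-probability events hold, then a regular interval contains $O(bL^7)$ intervals that are split.
\end{lem}

\begin{proof}
Let $J=[a,a+\ell]$ be regular, let $I=[s,s']\subseteq J$ be split, and let $h=\mathcal H([a,s])$. The direct link for $I$ was rejected, so $\mathcal H(I)>1$. Hence, for each length, at most $bL^6+1$ such intervals have $h<bL^6$.

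Suppose that $h\ge bL^6$. Since $h\le5M_a$, we have $\ell\Phi_a\ge L^2$. It follows that $M_a\le2\ell\Phi_a$ and $h\le10\ell\Phi_a$. For $\bar m=L^2\ell\le e^{L/10}$ we get
\[
\bar m\,\phi_{C_a}(0)\ge L^2h/10\ge21Lh,\qquad
\phi_{C_a}(0)-\phi_{C_a}(\bar m)=\rho_JM_a/\ell\le\delta\,\phi_{C_a}(0).
\]
Also $h\le b\,(b/144)^r$. The procedure of Lemma~\ref{lem:main} failed on $C_a\supseteq C_s\supseteq C_{s'}$, so its only remaining condition must be violated. That is, $\mathcal H(I)>h/(bL^4)$.

Across such an interval, the level relative to $C_a$ grows by a factor of at least $1+1/(bL^4)$. The level never exceeds $\log w\le d$. So there are $O(bL^5)$ such intervals of each length. Summing over the lengths proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}, Item~\ref{it:ub}]
By Lemma~\ref{lem:irregular} and Markov's inequality, with probability at least $0.999$ there are $O(b^2L^7)$ irregular intervals. Every maximal regular interval is either $[0,N]$ or a half of an irregular interval, so there are $O(b^2L^7)$ of these as well. Every interval that is split is either irregular or contained in a maximal regular interval. By Lemma~\ref{lem:regular}, $O(b^3L^{14})$ intervals are split.

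Thus the chain is found with $b^3\poly(L)$ samples and has $R=O(b^3L^{15})$ links. By Lemma~\ref{lem:chain}, the total number of samples is $b^6\poly(L)/\eps^2$. If $r=k-2$, then $b^6=O((1+\log w)^{6/(k+1)})$. Otherwise $r>\log d$, and $b=O(1)$.
\end{proof}

\subsection{Weighted Sets}

The algorithm extends to partition functions. Let $\omega:\{0,1\}^d\to[0,\infty)$ be an unknown function that is not identically zero. A sample from $T$ is now a point of $T$ selected with probability proportional to $\omega$.

\begin{cor}\label{cor:weighted}
For every $k\ge4$, the sum $\sum_z\omega(z)$ can be approximated within a factor of $1+\eps$, with probability at least $2/3$, using $d^{6/(k+1)}\polylog(d)/\eps^2$ samples from $k$-CNF subsets and a single evaluation of $\omega$.
\end{cor}

\begin{proof}
Let $S$ be the support of $\omega$. Weight each point by $\omega$ in $w(T)$, in the distribution of $x$, and in all sums over $S$. Sections~\ref{sec:rulers} and~\ref{sec:find} remain valid, except that a chain ending at a point $z$ now estimates $w(U)/\omega(z)$. We multiply this estimate by $\omega(z)$.

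Two changes are needed in the present section. First, with high probability $\omega(x)/w(U)\ge2^{-d}e^{-L}$, so $d+L$ takes the place of $\log w$. Second, the majority process in Step~3 may reach a single point $z$ without stopping. In that case $\omega(z)\ge\frac58w(T)$, and we end the chain at once with the direct link from $T$ to $\{z\}$.
\end{proof}

\end{document}
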